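\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\intr}{\int_{\R^2}}
\newcommand{\intd}{\int_{D_\varepsilon}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ly}{\langle y\rangle}
\newcommand{\lw}{\langle w\rangle}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the higher-order criteria]{A short proof of the higher-order criteria for blow-up at quantized singularities in Liouville equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$-\Delta v=\la V(x)|x|^{2N}e^v\ \text{ in }B_1,\qquad v=0\ \text{ on }\partial B_1,$$
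where $B_1\subset\R^2$ is the unit disk, $N\ge1$ is an integer and $\la>0$ is small. D'Aprile, Wei and Zhang recently found conditions on the Taylor expansion of $V$ under which solutions blow up at the origin. They also constructed non-simple blow-up sequences whose coefficients have a prescribed order of vanishing.

We give short, self-contained proofs of their three theorems. Simple blow-up is obtained from one application of the implicit function theorem in a fixed weighted space, and a single limit covers all the cases. For $N\geq2$, non-simple blow-up is obtained from an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

Liouville equations with singular sources describe conformal metrics with conical points and self-dual vortices; see \cite{Ta}. We study the model problem
\begin{equation}\label{eq}
-\Delta v=\la V(x)|x|^{2N}e^v\ \text{ in }B_1,\qquad v=0\ \text{ on }\partial B_1,
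\end{equation}
where $N\geq1$ is an integer and $V>0$. We identify $\R^2$ with $\C$ and set
$$n=N+1,\qquad \hat\la=\frac{\la}{8n^2}.$$
A \emph{blow-up sequence} is a sequence of solutions $v_k$, with $\la=\la_k\to0^+$ and possibly $V=V_k$, such that
\begin{equation}\label{blow}
\la_k\int_{B_1}V_k|x|^{2N}e^{v_k}\le C,\qquad \max_{B_1}v_k\to+\infty,\qquad \sup_{r\le|x|\le1}v_k\le C(r)\quad\forall r>0.
\end{equation}
The blow-up is {\bf simple} if
\begin{equation}\label{simple}
\sup_{B_1}\big(v_k(x)+2n\log|x|+\log\la_k\big)
\end{equation}
stays bounded above, and {\bf non-simple} if this quantity tends to $+\infty$.

At a regular point, blow-up is described by the results of Brezis--Merle \cite{BM} and Li \cite{Li}. At a source of integer strength the picture is richer. The finite mass solutions of $-\Delta U=|y|^{2N}e^U$ in $\R^2$, classified in \cite{PT}, are
\begin{equation}\label{bubble}
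U_{\tau,\xi}(y)=\log\frac{8n^2\tau}{(\tau+|y^n-\xi|^2)^2},\qquad \tau>0,\ \xi\in\C,
\end{equation}
and they need not be radial. Non-simple blow-up was analyzed in \cite{BT,KL}. For constructions of blowing-up solutions we refer to \cite{DW,DWZ23,Wu}. The case $N=1$ with a nondegenerate critical point of $V$ is treated in \cite{DWZ26}, and local uniqueness in that case is studied in \cite{GL}.

This paper concerns the results of D'Aprile, Wei and Zhang \cite{DWZ} for general $N$. Their standing assumptions are
\begin{equation}\label{V1}
V\in C^3(\overline B_1),\qquad \min_{\overline B_1}V>0,\qquad V(0)=1,\qquad\nabla V(0)=0,
\end{equation}
and, for some integer $i_0\geq1$,
\begin{equation}\label{V2}
\begin{gathered}
V\in C^{2i_0+1}\text{ near }0,\qquad D^\mu V(0)=0\ \text{ for }1\le|\mu|\le i_0,\\
\Delta^iV(0)=0\ \text{ for }1\le i<i_0,\qquad \Delta^{i_0}V(0)\ne0.
\end{gathered}
\end{equation}
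Write the Taylor polynomial of $V$ at $0$ as $\sum a_{pq}x^p\bar x^q$. The term $a_{pq}x^p\bar x^q$ has degree $p+q$ and \emph{angular order} $|p-q|$. We put
$$\alpha_{2p}=a_{pp}=\frac{\Delta^pV(0)}{4^p(p!)^2},\qquad \beta_m=2a_{0m},$$
so that the harmonic component of degree $m$ is $\Re(\overline\beta_mx^m)$.

We say that \eqref{eq} has a \emph{bubbling family with center $\xi_*$} if for every small $\la>0$ it has a solution $v_\la$, and
\begin{equation}\label{profile}
v_\la(x)=-2\log\big(\hat\la+|x^n-\hat\la^{1/2}\xi_*|^2\big)+o(1)\quad\text{uniformly in }\overline B_1\text{ as }\la\to0^+.
\end{equation}
In the variable $y=\hat\la^{-1/(2n)}x$ this reads $v_\la+\log(\la\hat\la)=U_{1,\xi_*}(y)+o(1)$. Hence the mass tends to $8\pi n$ and \eqref{blow} holds. The quantity \eqref{simple} is at most $\sup_y(U_{1,\xi_*}(y)+2n\log|y|)+o(1)$. Thus \emph{a bubbling family gives simple blow-up with limiting profile $U_{1,\xi_*}$}.

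The first result produces a radial profile.

\begin{thm}[{\cite[Theorem 1.2]{DWZ}}]\label{thA}
Assume \eqref{V1} and \eqref{V2} with $2i_0\ne n$. If $n<2i_0<4n$, assume that the Taylor polynomial of degree $2i_0$ has no terms of angular order $n,n+1,\dots,2n$. If $i_0=n$, assume that $\Delta^{i_0}V(0)\ne2\cdot4^{i_0}(i_0!)^2$. Then \eqref{eq} has a bubbling family with center $0$.
\end{thm}

\begin{rmk}\label{weak}
As in \cite[Section 6]{DWZ}, less is needed. Besides \eqref{V1} and \eqref{V2}, we use only two conditions: there are no terms of angular order $n$ and degree at most $\min\{2i_0,2n\}$; and $|\alpha_{2n}-2|\ne|\beta_{2n}|$ if $i_0\ge n$.
\end{rmk}

When $2i_0=n$ the profile may be non-radial.

\begin{thm}[{\cite[Theorem 1.3]{DWZ}}]\label{thB}
Let $N$ be odd, and assume \eqref{V1} and \eqref{V2} with $2i_0=n$. Let $\kappa_N=2^n(i_0!)^2$ and suppose that $|\Delta^{i_0}V(0)|>\kappa_N|\beta_n|$. Then the equation
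\begin{equation}\label{center}
\intr\frac{|z+\xi|\,z}{(1+|z|^2)^3}\,dz+\frac\pi4\,\frac{\kappa_N\beta_n}{\Delta^{i_0}V(0)}=0
\end{equation}
has a unique solution $\xi_*$, and \eqref{eq} has a bubbling family with center $\xi_*$.
\end{thm}

The third result concerns non-simple blow-up, with coefficients satisfying
\begin{equation}\label{Vk}
\|V_k\|_{C^{N+2}(\overline B_1)}\le C,\qquad C^{-1}\le V_k\le C.
\end{equation}

\begin{thm}[{\cite[Theorem 1.6]{DWZ}}]\label{thC}
Let $N\geq1$ be odd. There is a non-simple blow-up sequence whose coefficients satisfy \eqref{Vk} and
$$D^\mu V_k(0)\to0\ \text{ for }1\le|\mu|\le\tfrac{N+1}2,\qquad \max_{|\mu|=\frac{N+3}2}|D^\mu V_k(0)|\ge c>0.$$
\end{thm}

We derive Theorems \ref{thA} and \ref{thB} from a single criterion. It involves the rotational average
$$V^\sharp(x)=\frac1n\sum_{j=1}^nV(e^{2\pi{\rm i}j/n}x).$$

\begin{thm}\label{thD}
Let $V\in C^1(\overline B_1)$ be positive, let $0<d\le2n$, and let $P:\C\to\R$ be continuous and positively homogeneous of degree $d/n$. Assume that, as $x\to0$,
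\begin{equation}\label{H}
V(x)=1+o(|x|^{d/2}),\qquad V^\sharp(x)=1+P(x^n)+o(|x|^d).
\end{equation}
Set $\delta=1$ if $d=2n$ and $\delta=0$ otherwise, and define
\begin{equation}\label{F}
F(\xi)=\intr\frac{P(z+\xi)\,z}{(1+|z|^2)^3}\,dz-\pi\delta\,\xi .
\end{equation}
If $\xi_*$ is an isolated zero of $F$ with nonzero Brouwer index, then \eqref{eq} has a bubbling family with center $\xi_*$.
\end{thm}

For $N\geq3$, Theorem \ref{thC} needs no perturbation theory. It is a special case of the next statement, which is proved by writing the solutions down.

\begin{prop}\label{explicit}
Let $N\geq1$, and let $m\geq1$ be an integer with $m\ne N+1$. There is a non-simple blow-up sequence with $V_k\to|1+\frac12x^m|^2$ in $C^\infty(\overline B_1)$.
\end{prop}

\begin{rmk}
In \cite{DWZ}, Theorem \ref{thC} is presented as showing that a vanishing theorem is sharp. That theorem is quoted from \cite{DWZ24} as \cite[Theorem 1.5]{DWZ}. For $N\geq2$ it asserts in particular that $\nabla V_k(0)\to0$ and $D^2V_k(0)\to0$ along every non-simple blow-up sequence satisfying \eqref{Vk}. Proposition \ref{explicit}, with $m=1$ or $m=2$, shows that this statement cannot hold without further hypotheses. We therefore treat Theorem \ref{thC} as an existence statement. No vanishing theorem is used in this paper.
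\end{rmk}

The proof in \cite{DWZ} is a Lyapunov--Schmidt reduction in $H^1_0(B_1)$ at fixed $\la$. It rests on a linear estimate with a loss of $|\log\la|$, adapted from \cite{DKM,EGP}, on the nondegeneracy theorem of \cite{DEM}, and on six separate expansions of the projected error.

Here we fix the scale $\e$ of the bubble, leave $\la$ free, and take the Laplacian of the correction as the unknown. The equation then extends continuously to $\e=0$ on a fixed Hilbert space. Only the operator at $\e=0$ has to be inverted, and a dimension count does this. The six expansions become one application of dominated convergence, and $\la$ is recovered in the final degree argument. We use only elliptic regularity, Fredholm theory, the contraction principle and the Brouwer degree.

Several ideas come from earlier work. The reduction to an equation for $\xi$, the cancellations due to rotational symmetry, the field in \eqref{center}, and the diagonal argument that we keep for $N=1$ in Theorem \ref{thC} are from \cite{DWZ}. Perturbing entire Liouville solutions by the implicit function theorem, in weighted spaces that allow logarithmic growth, is the method of Chae and Imanuvilov \cite{CI}; see also \cite{CT}. Lemma \ref{kernel} is a form of the theorem of \cite{DEM}. We prove it with a holomorphic quadratic differential, a device familiar from \cite{EK,MR}. Proposition \ref{explicit} is an application of Liouville's formula \cite{Lio}.

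Section \ref{s2} introduces the approximate solution. Section \ref{s3} treats the linear problem, Section \ref{s4} the error, and Section \ref{s5} the nonlinear problem. The theorems are proved in Section \ref{s6}. Appendix \ref{app} records two properties of the limiting vector fields.

\medskip
\noindent{\bf NOTATION}: We write $\zeta\cdot z=\Re(\bar\zeta z)$ and $\ly=2+|y|$. In Sections \ref{s2}--\ref{s5}, $V$ satisfies the hypotheses of Theorem \ref{thD}, $\e\geq0$ is small, and $\xi$ ranges over a fixed compact set. Constants and the symbols $O$, $o$ are uniform in $\xi$.

\section{The approximate solution}\label{s2}

We work in the variable $y=x/\e$ on $D_\e=\{|y|\le1/\e\}$, with $D_0=\R^2$. Let $\chi_\e$ be the indicator function of $D_\e$. Set
$$\rho(y)=\frac{8n^2|y|^{2N}}{(1+|y^n-\xi|^2)^2},\qquad Z(y)=\frac{y^n-\xi}{1+|y^n-\xi|^2}.$$
Then $\rho\le C\ly^{-2n-2}$ and $|Z|\le C\ly^{-n}$. We have $-\Delta U_{1,\xi}=|y|^{2N}e^{U_{1,\xi}}=\rho$, and applying $\partial_{\bar\xi}$ gives $-\Delta Z=\rho Z$. The substitution $z=y^n-\xi$ yields
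\begin{equation}\label{subst}
\intr\rho(y)\,h(y^n-\xi)\,dy=8n\intr\frac{h(z)}{(1+|z|^2)^2}\,dz.
\end{equation}
By \eqref{subst} and polar coordinates, for $c\in\C$,
\begin{equation}\label{ints}
\intr\rho Z=0,\qquad \intr\rho\,(c\cdot Z)Z=\frac{2\pi n}3\,c,\qquad \intr\frac{(c\cdot z)\,z}{(1+|z|^2)^3}\,dz=\frac\pi4\,c .
\end{equation}

The bubble can be corrected so that it satisfies the boundary condition exactly. Let $A=1+O(\e^{2n})$ be the root close to $1$ of
$$A+\e^{2n}|\xi|^2/A=1+\e^{2n}(1+|\xi|^2),\qquad\text{and let}\quad b=\e^{2n}\xi/A.$$
For $\e>0$, expanding the squares gives $\e^{2n}(1+|y^n-\xi|^2)=A|1-\bar by^n|^2$ on $\partial D_\e$. Also $|\bar by^n|\le C\e^n$ on $D_\e$, so $\log|1-\bar by^n|$ is harmonic there. Therefore
\begin{equation}\label{W}
W(y)=-2\log\frac{\e^{2n}(1+|y^n-\xi|^2)}{A|1-\bar by^n|^2}
\end{equation}
satisfies $-\Delta W=\rho$ in $D_\e$ and $W=0$ on $\partial D_\e$. Put
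$$K(y)=V(\e y)\,|1-\bar by^n|^4,\qquad y\in D_\e.$$
This function is uniformly bounded, and $K=1$ when $\e=0$. For $\e>0$ we have $\rho K=8n^2\e^{4n}A^{-2}|y|^{2N}V(\e y)e^W$. Consequently, if
\begin{equation}\label{phi}
-\Delta\phi=\rho\,(Ke^\phi-1)\ \text{ in }D_\e,\qquad \phi=\gamma\ \text{ on }\partial D_\e
\end{equation}
for \emph{some} constant $\gamma$, then
\begin{equation}\label{v}
v(\e y)=W(y)+\phi(y)-\gamma\quad\text{solves \eqref{eq} with}\quad \la=\Lambda:=8n^2\e^{2n}A^{-2}e^\gamma .
\end{equation}

\section{The linearized operator}\label{s3}

Let $X$ be the real Hilbert space $L^2(\R^2,\ly^3dy)$, which embeds in $L^1(\R^2)$. Define
$$G_\e f(y)=\intr g_\e(y,w)f(w)\,dw,\qquad g_\e(y,w)=\frac{\chi_\e(y)\chi_\e(w)}{2\pi}\log\frac{|1-\e^2y\bar w|}{|y-w|}.$$
For $\e=0$ this is the logarithmic potential. For $\e>0$, on $D_\e\times D_\e$ the kernel is the Dirichlet Green function of $D_\e$ plus the constant $\frac1{2\pi}\log\e$.

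For $y,w\in D_\e$, the quotient $|y-w|/|1-\e^2y\bar w|$ is at least $|y-w|/2$. It is at most $2|y-w|$ if $\e|y|\le\frac12$, and at most $1/\e\le2|y|$ otherwise. Hence, uniformly in $\e$,
\begin{equation}\label{g}
|g_\e(y,w)|\le g^*(y,w):=C\big(\big|\log|y-w|\big|+\log\ly\big),\qquad \intr\frac{g^*(y,w)^2}{\lw^3}\,dw\le C\log^2\ly .
\end{equation}
An integral operator with kernel $k$ has squared Hilbert--Schmidt norm $\iint k^2\ly^3\lw^{-3}\,dy\,dw$ on $X$. By \eqref{g},
\begin{equation}\label{HS}
\ly^{-5}g^*(y,w)\ \text{ is a Hilbert--Schmidt kernel on }X.
\end{equation}

Our unknown is $u=(f,t,c)\in E:=X\times\R\times\C$, and we always write
$$\phi=t+G_\e f.$$
Then $-\Delta\phi=f$ in $D_\e$. For $\e>0$, $\phi$ equals the constant $\gamma=t+\frac{\log\e}{2\pi}\intd f$ on $\partial D_\e$. By \eqref{g} and the Cauchy--Schwarz inequality,
\begin{equation}\label{log}
|\phi(y)|\le C_0\|u\|\log\ly .
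\end{equation}

\begin{lemma}\label{orth}
For all small $\e\geq0$ and all $u\in E$,
$$\Big|\intd(f-\rho\phi)Z\Big|\le C\e^n\|u\|.$$
\end{lemma}

\begin{proof}
Let $\e>0$. By \eqref{ints} and the decay of $\rho Z$, we have $I:=\intd\rho Z=O(\e^{3n})$. The function $G_\e(\rho Z)-Z$ is harmonic in $D_\e$, with boundary values $\frac{\log\e}{2\pi}I-Z=O(\e^n)$. So it is $O(\e^n)$ throughout $D_\e$. Since $g_\e$ is symmetric,
$$\intd\rho\phi Z=tI+\intd f\,G_\e(\rho Z)=\intd fZ+O(\e^n\|u\|).$$
The case $\e=0$ follows by letting $\e\to0$, using \eqref{g} and dominated convergence.
\end{proof}

\begin{lemma}\label{kernel}
The real solutions of $\Delta\psi+\rho\psi=0$ in $\R^2$ with $|\psi|\le C\log\ly$ form a space of dimension at most $3$.
\end{lemma}

\begin{proof}
Such a solution is smooth. Interior Schauder estimates on the disks $B_{|y|/2}(y)$ give $|\nabla^j\psi(y)|\le C|y|^{-j}\log|y|$ for $j=1,2$ and large $|y|$.

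Let subscripts denote complex derivatives, and put $\sigma=\log\rho$. The function $y\sigma_y$ is smooth and bounded on $\C$. On $\C\setminus\{0\}$ we have $\sigma_{y\bar y}=-\rho/4$ and $\psi_{y\bar y}=-\rho\psi/4$. Therefore $Q=\psi_{yy}-\sigma_y\psi_y$ satisfies
$$4Q_{\bar y}=-(\rho\psi)_y+\rho\psi_y+\sigma_y\rho\psi=0 .$$
Thus $yQ$ is entire. It tends to $0$ at infinity, so $Q=0$.

The identities $\psi_{yy}=\sigma_y\psi_y$ and $\psi_{y\bar y}=-\rho\psi/4$ express the whole Hessian of $\psi$ linearly in terms of $(\psi,\nabla\psi)$. Hence $(\psi,\nabla\psi)$ solves a linear homogeneous ODE along every path in $\C\setminus\{0\}$. So $\psi$ is determined by $(\psi(1),\nabla\psi(1))\in\R^3$.
\end{proof}

\begin{prop}\label{onto}
For every $\xi$, the operator
$$L_\xi:E\to X,\qquad L_\xi(f,t,c)=f-\rho\,(t+G_0f+c\cdot Z),$$
is surjective.
\end{prop}

\begin{proof}
Since $\rho\le C\ly^{-6}$, the operator $\rho G_0$ is compact by \eqref{HS}. So $T(f,t)=f-\rho(t+G_0f)$ is a Fredholm operator of index $1$ from $X\times\R$ to $X$.

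If $T(f,t)=0$, then $\phi=t+G_0f$ is one of the solutions in Lemma \ref{kernel}, and $\phi$ determines $f=\rho\phi$ and $t$. Hence $\dim\ker T\le3$, and the range of $T$ has codimension at most $2$.

By Lemma \ref{orth} with $\e=0$, every $h$ in this range satisfies $\intr hZ=0$. By \eqref{ints}, the plane $\{\rho\,(c\cdot Z):c\in\C\}$ meets the range only at $0$. It is therefore a complement of the range.
\end{proof}

\section{The error term}\label{s4}

The error in \eqref{phi} at $\phi=0$ is $R=\chi_\e\rho\,(K-1)$.

\begin{prop}\label{error}
As $\e\to0^+$,
$$\|R\|_X=o(\e^{d/2}),\qquad \e^{-d}\intr RZ\to8nF(\xi).$$
\end{prop}

\begin{proof}
On $D_\e$ we have
\begin{equation}\label{bdry}
|1-\bar by^n|^4=1-4\e^{2n}\,\xi\cdot y^n+O(\e^{3n}|y|^n).
\end{equation}
By \eqref{H} and \eqref{bdry}, $\e^{-d/2}(K-1)$ is bounded by $C\ly^n$ on $D_\e$ and tends to $0$ for each $y$. Since $\rho\ly^n\le C\ly^{-4}\in X$, dominated convergence gives the first claim.

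The functions $\chi_\e$, $\rho$, $Z$ and $y^n$ are invariant under rotation by $2\pi/n$. So in $\intr RZ$ we may replace $K$ by $K^\sharp=V^\sharp(\e y)|1-\bar by^n|^4$. By \eqref{H} and \eqref{bdry}, $\e^{-d}(K^\sharp-1)$ is bounded by $C\ly^{2n}$ on $D_\e$ and tends to $P(y^n)-4\delta\,\xi\cdot y^n$. Since $\rho|Z|\ly^{2n}\le C\ly^{-n-2}$ is integrable, dominated convergence, \eqref{subst} and \eqref{ints} give
$$\e^{-d}\intr RZ\to8n\intr\frac{\big(P(z+\xi)-4\delta\,\xi\cdot(z+\xi)\big)z}{(1+|z|^2)^3}\,dz=8nF(\xi).\qedhere$$
\end{proof}

\section{The nonlinear problem: an implicit function argument}\label{s5}

Define
$$\Psi(\e,\xi,u)=f-\chi_\e\rho\,\big(Ke^\phi-1+c\cdot Z\big).$$
A zero of $\Psi$ with $\e>0$ and $c=0$ gives a solution of \eqref{phi}, which is classical by elliptic regularity.

\begin{prop}\label{reduction}
Let $\xi_*\in\C$. There are $\e_0,r>0$ and a continuous map $u=(f,t,c):[0,\e_0]\times\overline B_r(\xi_*)\to E$ such that $\Psi(\e,\xi,u(\e,\xi))=0$ and, as $\e\to0^+$,
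$$\|u\|=o(\e^{d/2}),\qquad \e^{-d}c\to-\frac{12}\pi F(\xi).$$
\end{prop}

\begin{proof}
On the ball $C_0\|u\|<1$ we have $e^{|\phi|}\le\ly$ by \eqref{log}. Since $\ly^{-5}\log^2\ly\in X$, Taylor's formula shows that $\Psi$ maps this ball to $X$ and is differentiable in $u$, with
$$D_u\Psi\,(f',t',c')=f'-\chi_\e\rho\,\big(Ke^\phi(t'+G_\e f')+c'\cdot Z\big).$$
Along any convergent sequence of triples $(\e,\xi,u)$, the functions $\chi_\e\rho$, $\chi_\e\rho Z$, $\chi_\e\rho Ke^\phi$ and the kernel $g_\e$ converge almost everywhere. The first three are bounded by $C\ly^{-5}$, and the last by $g^*$. By dominated convergence and \eqref{HS}, $\Psi$ and $D_u\Psi$ are jointly continuous, the latter in operator norm. This includes $\e=0$.

We have $\Psi(\e,\xi,0)=-R$, which vanishes at $\e=0$, and $D_u\Psi(0,\xi_*,0)=L_{\xi_*}$. By Proposition \ref{onto}, $L_{\xi_*}$ restricts to an isomorphism $L$ from $E_0=(\ker L_{\xi_*})^\perp$ onto $X$. For $(\e,\xi)$ near $(0,\xi_*)$, the map $u\mapsto u-L^{-1}\Psi(\e,\xi,u)$ is therefore a $\frac12$-contraction of a fixed small closed ball of $E_0$ into itself. Its fixed point depends continuously on $(\e,\xi)$, and by Proposition \ref{error}
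$$\|u\|\le2\|L^{-1}\|\,\|R\|_X=o(\e^{d/2}).$$

To find $c$, multiply $\Psi=0$ by $Z$ and integrate:
$$\intd\rho\,(c\cdot Z)Z+\intr RZ=\intd(f-\rho\phi)Z-\intd\big(R\phi+\rho K(e^\phi-1-\phi)\big)Z .$$
By Lemma \ref{orth} and \eqref{log}, the right side is
$$O\big(\e^n\|u\|+\|R\|_X\|u\|+\|u\|^2\big)=o(\e^d),$$
because $n\geq d/2$. By \eqref{ints}, the first term on the left is $\frac{2\pi n}3c+o(|c|)$. The limit of $\e^{-d}c$ now follows from Proposition \ref{error}.
\end{proof}

\section{Proof of Theorems \ref{thA}, \ref{thB}, \ref{thC}, \ref{thD}}\label{s6}

\subsection{Proof of Theorem \ref{thD}}
Apply Proposition \ref{reduction}, and decrease $r$ so that $\xi_*$ is the only zero of $F$ in $\overline B_r(\xi_*)$. By \eqref{log},
$$\sup_{D_\e}|\phi|\le C\|u\|\,|\log\e|=o(1).$$
In particular $\gamma=o(1)$. The number $\Lambda$ in \eqref{v} is thus $8n^2\e^{2n}(1+o(1))$, and it depends continuously on $(\e,\xi)$ for $\e>0$.

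Given a small $\la>0$ and $s\in[-1,1]$, define $\e$ by $\e^{2n}=\hat\la e^s$. As $\la\to0^+$, the continuous map
$$(s,\xi)\longmapsto\Big(\log\frac\Lambda\la,\ -\frac\pi{12}\,\e^{-d}c\Big)$$
converges to $(s,F(\xi))$, uniformly on $[-1,1]\times\overline B_r(\xi_*)$. The limit map vanishes only at $(0,\xi_*)$ and has nonzero degree. So for every small $\la$ there is a zero $(s_\la,\xi_\la)$, and $(s_\la,\xi_\la)\to(0,\xi_*)$.

At this zero $c=0$ and $\Lambda=\la$, so \eqref{v} gives a solution of \eqref{eq}. By \eqref{W},
$$v_\la(x)=-2\log\big(\e^{2n}+|x^n-\e^n\xi_\la|^2\big)+o(1)\quad\text{uniformly in }\overline B_1.$$
The vectors $(\e^n,x^n-\e^n\xi_\la)$ and $(\hat\la^{1/2},x^n-\hat\la^{1/2}\xi_*)$ differ by $o(\hat\la^{1/2})$, and the second has length at least $\hat\la^{1/2}$. This gives \eqref{profile}.\qed

\subsection{Proof of Theorems \ref{thA} and \ref{thB}}
Let $d=\min\{2i_0,2n\}$. By \eqref{V2}, $V=1+O(|x|^{i_0+1})$, which gives the first condition in \eqref{H}. Averaging over rotations keeps exactly the monomials whose angular order is a multiple of $n$. Since $d\le2n$ and $\alpha_{2p}=0$ for $0<2p<d$,
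\begin{equation}\label{taylor}
V^\sharp(x)=1+\alpha_d|x|^d+S(x)+\delta\Re(\overline\beta_{2n}x^{2n})+O(|x|^{d+1}),
\end{equation}
where $S$ is the sum of the Taylor terms of angular order $n$ and degree at most $d$. We use the fields $\F_s$ of Lemma \ref{fields}. Recall that a planar field $F$ has index $1$ at $\xi_*$ if $F(\xi)\cdot(\xi-\xi_*)$ has a fixed strict sign for $\xi\neq\xi_*$.

\smallskip
\emph{Theorem \ref{thA}.} Its hypotheses imply those of Remark \ref{weak}. Indeed, $S=0$ by degree if $2i_0<n$. If $2i_0>n$, there are no terms of angular order $n$ or $2n$ and degree at most $d$. This holds by assumption if $i_0<2n$, and by \eqref{V2} if $i_0\geq2n$. Finally, $\alpha_{2n}\ne2$ by assumption if $i_0=n$, while $\alpha_{2n}=0$ if $i_0>n$.

Assume now only the conditions of Remark \ref{weak}, so that $S=0$. If $d<2n$, then \eqref{H} holds with $P(z)=\alpha_d|z|^{d/n}$ and $\alpha_d\ne0$. So $F=\alpha_d\F_{d/n}$, which has index $1$ at its only zero $0$ by Lemma \ref{fields}(i).

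If $d=2n$, then $P(z)=\alpha_{2n}|z|^2+\Re(\overline\beta_{2n}z^2)$. The part of $P(z+\xi)$ that is odd in $z$ is $2(\alpha_{2n}\xi+\beta_{2n}\bar\xi)\cdot z$. By \eqref{ints},
$$F(\xi)=\frac\pi2\big((\alpha_{2n}-2)\xi+\beta_{2n}\bar\xi\,\big).$$
This real-linear map is invertible because $|\alpha_{2n}-2|\ne|\beta_{2n}|$. In both cases Theorem \ref{thD} applies with $\xi_*=0$.

\smallskip
\emph{Theorem \ref{thB}.} Here $d=n$ and $S=\Re(\overline\beta_nx^n)$. So $P(z)=\alpha_n|z|+\beta_n\cdot z$, and by \eqref{ints}
$$F=\alpha_n\F_1+\frac\pi4\beta_n,\qquad \alpha_n=\frac{\Delta^{i_0}V(0)}{\kappa_N}.$$
Thus $F=0$ is equation \eqref{center}. Since $|\beta_n|<|\alpha_n|$, Lemma \ref{fields}(ii) shows that $F$ has exactly one zero, and that its index is $1$. Theorem \ref{thD} applies.\qed

\subsection{Proof of Proposition \ref{explicit}}
Let $q(x)=1+\frac n{2(n-m)}x^m$, so that $q-\frac xnq'=1+\frac12x^m$. Set
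$$p_1=x^n-\frac qk,\qquad p_2=\frac q{k^2},\qquad w_k=-2\log\big(|p_1|^2+|p_2|^2\big).$$
The polynomials $p_1$ and $p_2$ have no common zero, because $q(0)=1$. Direct differentiation gives Liouville's formula
$$-\Delta w_k=8\,|p_1'p_2-p_1p_2'|^2e^{w_k}=8n^2k^{-4}\,|x|^{2N}\,\big|1+\tfrac12x^m\big|^2e^{w_k}.$$
As $k\to\infty$, $w_k\to-4n\log|x|$ in $C^\infty_{\rm loc}(\overline B_1\setminus\{0\})$. Hence the harmonic extension $h_k$ of $w_k|_{\partial B_1}$ tends to $0$ in $C^\infty(\overline B_1)$. The function $v_k=w_k-h_k$ solves \eqref{eq} with
$$\la_k=8n^2k^{-4},\qquad V_k=\big|1+\tfrac12x^m\big|^2e^{h_k}.$$
It is uniformly bounded away from the origin, and its mass $-\int_{\partial B_1}\partial_\nu v_k$ tends to $8\pi n$.

By Hurwitz's theorem, $p_1$ has a zero $x_k\to0$. There $|x_k|^n=(1+o(1))/k$ and $v_k(x_k)=8\log k+o(1)$. So \eqref{blow} holds, and
$$v_k(x_k)+2n\log|x_k|+\log\la_k=2\log k+O(1)\to+\infty.$$
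The blow-up is therefore non-simple.\qed

\subsection{Proof of Theorem \ref{thC}}
For $N\geq3$, apply Proposition \ref{explicit} with $m=\frac{N+3}2\ne N+1$. The limit of $V_k$ is $1+\Re x^m+\frac14|x|^{2m}\geq\frac14$. So \eqref{Vk} holds, $D^\mu V_k(0)\to0$ for $1\le|\mu|<m$, and $\partial_{x_1}^mV_k(0)\to m!$.

For $N=1$ we follow \cite{DWZ}. The potentials
$$V_k=1+\tfrac14|x|^2+\tfrac14\big(1-\tfrac1k\big)\Re x^2$$
satisfy \eqref{Vk}, $\nabla V_k(0)=0$ and $\partial_{x_1}^2V_k(0)\geq\frac12$. By Theorem \ref{thB}, each has a bubbling family whose center $\xi_k$ satisfies $|\F_1(\xi_k)|=\frac\pi4(1-\frac1k)$. By Lemma \ref{fields}(ii), $|\xi_k|\to\infty$.

Choose a member $v_k$ of the $k$-th family with $\la_k<1/k$ so small that $\hat\la_k^{1/2}|\xi_k|<1/k$, the mass is at most $17\pi$, and the remainder in \eqref{profile} is at most $1$ in absolute value. Then \eqref{blow} holds. At a point with $x_k^2=\hat\la_k^{1/2}\xi_k$,
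$$v_k(x_k)+4\log|x_k|+\log\la_k=2\log|\xi_k|+O(1)\to+\infty,$$
so the blow-up is non-simple.\qed

\appendix
\section{The limiting vector fields}\label{app}

\begin{lemma}\label{fields}
For $0<s<2$ let $\displaystyle\F_s(\xi)=\intr\frac{|z+\xi|^s\,z}{(1+|z|^2)^3}\,dz$.
\begin{itemize}
\item[(i)] $\F_s(0)=0$, and $\F_s(\xi)\cdot\xi>0$ for $\xi\ne0$.
\item[(ii)] $(\F_1(\xi)-\F_1(\xi'))\cdot(\xi-\xi')>0$ for $\xi\ne\xi'$, and $\F_1$ is a continuous bijection of $\C$ onto the open disk of radius $\pi/4$ centered at $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Pairing $z$ with $-z$ gives
$$\F_s(\xi)=\frac12\intr\big(|z+\xi|^s-|z-\xi|^s\big)\frac{z}{(1+|z|^2)^3}\,dz.$$
The factor in parentheses has the sign of $z\cdot\xi$, and (i) follows.

For (ii), integration by parts gives
$$\F_1(\xi)=\frac14\intr\frac{z+\xi}{|z+\xi|}\,\frac{dz}{(1+|z|^2)^2}.$$
We have $(\frac p{|p|}-\frac{p'}{|p'|})\cdot(p-p')\geq0$, with equality only if $p$ and $p'$ point in the same direction. Taking $p=z+\xi$ and $p'=z+\xi'$ gives strict monotonicity, and hence injectivity.

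The field $\F_1$ commutes with rotations and with complex conjugation. On the real half-line $\xi\geq0$ it is therefore real, and it increases continuously from $0$ to $\frac14\intr(1+|z|^2)^{-2}dz=\frac\pi4$. This determines its image.
\end{proof}

\end{document}
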